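\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hE}{\widehat{\mathcal{E}}}
\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\hom}{\widehat{\omega}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{A Short Proof of the Consistency of Particle Approximations\\
to Attraction-Repulsion Functionals with Power Kernels}
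\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
H\"utter proved that the $N$-particle restrictions of the attraction-repulsion
functional with kernel $|x|^q$ are equi-coercive and $\Gamma$-converge in the
narrow topology to a weighted $L^2$-distance of Fourier transforms, and that
their minimizers converge to the datum. We give a short, self-contained proof
of the full statement. Its hard part is the construction of recovery sequences
for measures with heavy tails. We reduce this to the identity
$2(1-z)=(1-z^2)+(1-z)^2$ and one variance computation. The proof covers all
$0<q<2$ and replaces the second moment of the datum by a necessary and
sufficient condition.
\end{abstract}

\section{Introduction}

\subsection{Problem statement and related work}

To halftone a picture is to replace a probability measure $\omega$, the
\emph{datum}, by $N$ points of equal mass. The method of \cite{TSGSW,FHS}
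lets $\omega$ attract the points while the points repel one another. For a
power kernel on $\R^d$, this means minimizing
\begin{equation}\label{eq:E}
 \cE[\mu]:=\iint|x-y|^q\dd\omega(x)\dd\mu(y)
 -\frac12\iint|x-y|^q\dd\mu(x)\dd\mu(y)
\end{equation}
over the set $\cP^N$ of measures $\frac1N\sum_{i=1}^N\delta_{x_i}$, where the
points need not be distinct. We write $\cP$ for the Borel probability measures
on $\R^d$, with the narrow topology, and $\cP_r$ for those with a finite $r$th
moment.

For $0<q<2$ and measures in $\cP_q$, the functional \eqref{eq:E} differs by a
constant from
\begin{equation}\label{eq:hE}
 \hE[\mu]:=D_q\int_{\R^d}|\hmu(\xi)-\hom(\xi)|^2\,|\xi|^{-d-q}\dd\xi,
 \qquad \hmu(\xi):=\int e^{-\mathrm{i}x\cdot\xi}\dd\mu(x),
\end{equation}
with a normalizing factor $D_q>0$. This expression has a value in $[0,\infty]$
for every $\mu\in\cP$. Put
\[
 \hE_N[\mu]:=\begin{cases}\hE[\mu],&\mu\in\cP^N,\\
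 \infty,&\mu\in\cP\setminus\cP^N.\end{cases}
\]
H\"utter's consistency theorem \cite[Theorem 2.27]{H}, published with Fornasier
in \cite{FH}, concerns $1\le q<2$ and $\omega\in\cP_2$. It states that the
$\hE_N$ are equi-coercive, that they $\Gamma$-converge to $\hE$ on $\cP$, and
that their minimizers converge to $\omega$.

Most of the work in \cite{H,FH} goes into the $\limsup$-condition, because a
measure of finite energy need not have a moment of order $q$, or even $q/2$
(Remark~\ref{rem:tails}). There, $\mu$ is damped by a Gaussian and the lost
mass is moved to the origin. Dominated convergence then requires the function
\begin{equation}\label{eq:G}
 G_\mu(\xi):=\int|1-e^{-\mathrm{i}x\cdot\xi}|\dd\mu(x)
\end{equation}
to be square integrable against $|\xi|^{-d-q}$. This is shown in
\cite[Proposition 2.21]{H} by splitting $G_\mu$ into several parts and
estimating them with a multidimensional truncation inequality and repeated use
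of the theorems of H\"older and Fubini. Convergence of empirical measures,
Wasserstein continuity of $\hE$ and a diagonal argument complete the
construction.

Some parts of the theorem are known to be easy. The Fourier formula is
classical in the theory of the energy distance \cite{SR}. Convergence in this
distance implies narrow convergence; see \cite{MD,RSW} and, without moment
assumptions, \cite{Mo}, where the distance is also described by duality with
test functions. Colasanto, Focardi, Fornasier and Mattesini
\cite[footnote 2]{CFFM} observe that the convergence of minimizers follows
directly from the mean squared error $O(1/N)$ of an i.i.d.\ sample of
$\omega$. Theirs is the closest simplification that we know. It does not give
the $\Gamma$-convergence, which needs a recovery sequence at every measure of
finite energy: outside $\cP_q$, that mean squared error is infinite.

Our contribution is a short treatment of this remaining part.
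\begin{itemize}
\item We bound $G_\mu$ by comparing $G_\mu(\xi)$ with $G_\mu(2\xi)$
(Lemma~\ref{lem:doubling}). This needs no splitting and no information on the
tails of $\mu$.
\item We obtain the recovery sequence in one step from a truncated sample
(Proposition~\ref{prop:recovery}). Neither Wasserstein spaces nor a diagonal
argument are needed.
\end{itemize}
The majorant $G_\mu$ and the idea of moving mass to the origin come from
\cite{H}. The doubling device is the one behind Marchaud's inequality for
moduli of smoothness \cite{Ma}. Selecting a good sample by its variance is the
familiar argument known as Maurey's empirical method, used in this setting in
\cite{CFFM}. We rely on no result of \cite{H,FH}. Apart from basic integration
theory, the proof uses only Fourier inversion and standard facts on narrow
convergence, including Prokhorov's theorem.

\subsection{Overview of the sections}

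Section~\ref{sec:var} contains the whole proof, ending in
Theorem~\ref{thm:main}. Section~\ref{sec:moment} is not needed for it. There
we recover the moment bound of \cite{H} and describe the measures of finite
energy by their tails. The results of \cite{H} on total variation
regularization and on gradient flows are not treated here.

\section{Variational properties}\label{sec:var}

Throughout, $d\ge1$ and $0<q<2$.

\subsection{Preliminary observations}

Write $e_x(\xi):=e^{-\mathrm{i}x\cdot\xi}$ and, for measurable
$f\colon\R^d\to\mathbb{C}$,
\[
 \|f\|^2:=D_q\int|f(\xi)|^2|\xi|^{-d-q}\dd\xi,
 \qquad
 D_q^{-1}:=\int 2(1-\cos\xi_1)\,|\xi|^{-d-q}\dd\xi .
\]
The last integral is finite because $0<q<2$. (By \cite[Lemma 1]{SRB}, $D_q$ is
the constant of \cite{H}. Its value plays no role.) Thus
$\hE[\mu]=\|\hmu-\hom\|^2$. A dilation and a rotation of $\xi$ give
\begin{equation}\label{eq:scaling}
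 \|f(t\,\cdot)\|=t^{q/2}\|f\|\quad(t>0),
 \qquad \|1-e_x\|^2=|x|^q\quad(x\in\R^d).
\end{equation}
We shall work with the class
\[
 \cD:=\{\mu\in\cP:\|1-\hmu\|<\infty\}.
\]
Jensen's inequality and \eqref{eq:scaling} show that
$\|1-\hmu\|^2\le\int|x|^q\dd\mu$, so
$\cP^N\subseteq\cP_2\subseteq\cP_q\subseteq\cD$. If $\omega\in\cD$, then by the
triangle inequality $\hE[\mu]<\infty$ exactly when $\mu\in\cD$.

\begin{remark}[Fourier formula]\label{rem:fourier}
We recall why \eqref{eq:hE} represents \eqref{eq:E}. Let $\mu,\omega\in\cP_q$
and $\sigma:=\mu-\omega$. Since $\sigma$ has total mass zero,
\[
 |\widehat\sigma(\xi)|^2
 =\iint\cos((x-y)\cdot\xi)\dd\sigma(x)\dd\sigma(y)
 =-\frac12\iint|1-e_{x-y}(\xi)|^2\dd\sigma(x)\dd\sigma(y).
\]
Integrate in $\xi$ using \eqref{eq:scaling}; the $q$th moments justify
Fubini's theorem. This gives
\[
 \hE[\mu]=-\frac12\iint|x-y|^q\dd\sigma(x)\dd\sigma(y)
 =\cE[\mu]-\frac12\iint|x-y|^q\dd\omega(x)\dd\omega(y).
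\]
\end{remark}

\subsection{Tightness and narrow convergence}

\begin{lemma}[Control of the narrow topology]\label{lem:test}
\leavevmode
\begin{enumerate}
\item[(a)] If $\mu_n,\mu\in\cP$ and $\|\hmu_n-\hmu\|\to0$, then $\mu_n\to\mu$
narrowly.
\item[(b)] There is $C=C(d,q)$ such that
$\mu(\{|x|\ge R\})\le CR^{-q/2}\|1-\hmu\|$ for all $\mu\in\cP$ and $R>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any $\varphi\in C_c^\infty(\R^d)$ can be written as
$\varphi(x)=\int g(\xi)e_x(\xi)\dd\xi$ with a Schwartz function $g$. For
$\mu,\nu\in\cP$, the Cauchy--Schwarz inequality and \eqref{eq:scaling} yield
\begin{equation}\label{eq:test}
 \Big|\int\varphi(x/R)\dd(\mu-\nu)(x)\Big|
 =\Big|\int g(\xi)\,(\hmu-\widehat\nu)(\xi/R)\dd\xi\Big|
 \le C_\varphi R^{-q/2}\|\hmu-\widehat\nu\|,
\end{equation}
where $C_\varphi^2=D_q^{-1}\int|g|^2|\xi|^{d+q}\dd\xi<\infty$. Taking $R=1$
gives (a), since narrow convergence to a probability measure can be tested on
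$C_c^\infty$. For (b), take $\nu=\delta_0$ and a fixed $\varphi$ supported in
the open unit ball, with $0\le\varphi\le1$ and $\varphi(0)=1$. The left side of
\eqref{eq:test} is then $\int(1-\varphi(x/R))\dd\mu\ge\mu(\{|x|\ge R\})$.
\end{proof}

\subsection{Recovery sequences}

\begin{lemma}[Doubling]\label{lem:doubling}
For every $\mu\in\cP$, the function $G_\mu$ of \eqref{eq:G} satisfies
\[
 \|G_\mu\|\le\frac{\|1-\Re\hmu\|}{1-2^{q/2-1}} .
\]
In particular, $\|G_\mu\|<\infty$ for $\mu\in\cD$.
\end{lemma}

\begin{proof}
For $|z|=1$ we have $2(1-z)=(1-z^2)+(1-z)^2$ and $|1-z|^2=2(1-\Re z)$, hence
\[
 |1-z|\le(1-\Re z)+\tfrac12|1-z^2| .
\]
Put $z=e_x(\xi)$ and integrate against $\mu$. With $u:=1-\Re\hmu\ge0$, we get
$G_\mu(\xi)\le u(\xi)+\frac12G_\mu(2\xi)$. As $G_\mu\le2$, iteration gives
\[
 G_\mu(\xi)\le\sum_{j=0}^\infty2^{-j}u(2^j\xi).
\]
By \eqref{eq:scaling}, the $j$th term has norm $2^{j(q/2-1)}\|u\|$. Since
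$q<2$, the geometric series can be summed.
\end{proof}

\begin{proposition}[Approximation by particles]\label{prop:recovery}
For every $\mu\in\cD$ there are $\mu_N\in\cP^N$, $N\in\mathbb{N}$, with
$\|\hmu_N-\hmu\|\to0$.
\end{proposition}

\begin{proof}
Fix $N$ and let $X$ have law $\mu$. Set $Y:=X$ if $|X|\le\sqrt N$, and $Y:=0$
otherwise. Let $\nu_N:=\frac1N\sum_{i=1}^N\delta_{Y_i}$ with independent copies
$Y_i$ of $Y$. For each $\xi$, the average $\widehat\nu_N(\xi)$ has variance at
most $\frac1N\Ex|1-e_Y(\xi)|^2$ and bias
\[
 b_N(\xi):=\Ex\,\widehat\nu_N(\xi)-\hmu(\xi)
 =\int_{\{|x|>\sqrt N\}}(1-e_x(\xi))\dd\mu(x).
\]
Add the squared modulus of the bias to the variance and integrate in $\xi$. By
\eqref{eq:scaling},
\[
 \Ex\|\widehat\nu_N-\hmu\|^2
 \le\|b_N\|^2+\frac{\Ex|Y|^q}{N}
 \le\|b_N\|^2+N^{q/2-1}.
\]
We have $b_N\to0$ pointwise and $|b_N|\le G_\mu$, so $\|b_N\|\to0$ by
Lemma~\ref{lem:doubling} and dominated convergence. Choose for $\mu_N$ a
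realization of $\nu_N$ whose squared error does not exceed the mean.
\end{proof}

\subsection{Consistency of the particle approximations}

\begin{definition}[$\Gamma$-convergence]
Functionals $F_N\colon\cP\to[0,\infty]$ \emph{$\Gamma$-converge} to $F$ if, for
every $\mu\in\cP$, we have $F[\mu]\le\liminf_N F_N[\mu_N]$ for all sequences
$\mu_N\to\mu$, and $F[\mu]\ge\limsup_N F_N[\mu_N]$ for at least one. They are
\emph{equi-coercive} if, for each $c\in\R$, the sets $\{F_N\le c\}$ lie in a
common compact set.
\end{definition}

\begin{theorem}[Consistency]\label{thm:main}
Let $0<q<2$ and $\omega\in\cD$, for instance $\omega\in\cP_2$. With respect to
the narrow topology on $\cP$:
\begin{enumerate}
\item[(i)] $\hE$ is lower semi-continuous with compact sub-levels, and the
$\hE_N$ are equi-coercive;
\item[(ii)] $\hE_N$ $\Gamma$-converges to $\hE$ as $N\to\infty$;
\item[(iii)] each $\hE_N$ has a minimizer, and every sequence of minimizers
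$\mu_N^*$ converges to $\omega$, the unique minimizer of $\hE$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{1. Equi-coercivity and $\liminf$-condition.} Narrow convergence implies
pointwise convergence of Fourier transforms, so $\hE$ is lower semi-continuous
by Fatou's lemma. By Lemma~\ref{lem:test}(b),
\begin{equation}\label{eq:tail}
 \mu(\{|x|\ge R\})\le CR^{-q/2}\big(\hE[\mu]^{1/2}+\|1-\hom\|\big).
\end{equation}
The sub-levels of $\hE$ are therefore closed and tight, hence compact. Since
$\hE_N\ge\hE$, both (i) and the $\liminf$-condition follow.

\smallskip
\emph{2. $\limsup$-condition.} If $\hE[\mu]=\infty$, take the constant
sequence. Otherwise $\mu\in\cD$, and we take $\mu_N$ from
Proposition~\ref{prop:recovery}. Then $\mu_N\to\mu$ narrowly by
Lemma~\ref{lem:test}(a), and
$\hE_N[\mu_N]=\|\hmu_N-\hom\|^2\to\|\hmu-\hom\|^2=\hE[\mu]$.

\smallskip
\emph{3. Minimizers.} The function
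$(x_1,\dots,x_N)\mapsto\hE[\frac1N\sum_i\delta_{x_i}]$ is finite and lower
semi-continuous. Its sub-levels are bounded, because each point carries mass at
least $1/N$, while the right side of \eqref{eq:tail} is smaller than $1/N$ for
large $R$. So a minimizer $\mu_N^*$ exists. Comparing it with the recovery
sequence for $\omega$ gives $\|\widehat{\mu_N^*}-\hom\|\to0$, and thus
$\mu_N^*\to\omega$ by Lemma~\ref{lem:test}(a). Finally, $\hE[\omega]=0$, and by
the same lemma $\hE[\mu]=0$ forces $\mu=\omega$.
\end{proof}

\begin{remark}[The hypothesis is necessary]
If $\omega\notin\cD$, then $\hE_N\equiv\infty$, because $\cP^N\subseteq\cD$.
Since $\hE[\omega]=0$, assertion (ii) fails.
\end{remark}

The theorem also contains the relaxation result \cite[Corollary 2.22]{H}.

\begin{corollary}[Lower semi-continuous envelope]
Let $\omega\in\cP_2$. Define
$\widetilde\cE[\mu]:=\cE[\mu]-\frac12\iint|x-y|^q\dd\omega(x)\dd\omega(y)$ for
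$\mu\in\cP_2$, and $\widetilde\cE[\mu]:=\infty$ otherwise. The narrowly lower
semi-continuous envelope of $\widetilde\cE$ is $\hE$.
\end{corollary}

\begin{proof}
By Remark~\ref{rem:fourier}, $\hE\le\widetilde\cE\le\hE_N$ for all $N$. The
functional $\hE$ is lower semi-continuous. If $F\le\widetilde\cE$ is lower
semi-continuous and $(\mu_N)$ is a recovery sequence for $\mu$, then
$F[\mu]\le\liminf_N\hE_N[\mu_N]\le\hE[\mu]$.
\end{proof}

\section{Moment bound and the measures of finite energy}\label{sec:moment}

We first recover \cite[Theorem 2.28]{H}.

\begin{corollary}[Moment bound]\label{cor:moment}
If $\omega\in\cD$ and $0<r<q/2$, the $r$th moments are uniformly bounded on
each sub-level of $\hE$.
\end{corollary}

\begin{proof}
Insert \eqref{eq:tail} into
$\int|x|^r\dd\mu\le1+r\int_1^\infty R^{r-1}\mu(\{|x|\ge R\})\dd R$.
\end{proof}

Lemma~\ref{lem:doubling} also makes the class $\cD$ explicit. Criteria of this
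kind, linking a characteristic function near the origin to the tails of the
measure, are a classical subject; see for example \cite{B}.

\begin{proposition}[Tail criterion]\label{prop:domain}
A measure $\mu\in\cP$ belongs to $\cD$ if and only if
\[
 M(\mu):=\iint\min\{|x|,|y|\}^q\dd\mu(x)\dd\mu(y)
 =q\int_0^\infty t^{q-1}\mu(\{|x|>t\})^2\dd t<\infty .
\]
\end{proposition}

\begin{proof}
Since $|1-\Re\hmu|\le|1-\hmu|\le G_\mu$, Lemma~\ref{lem:doubling} shows that
$\mu\in\cD$ if and only if $\|1-\Re\hmu\|<\infty$. Put
$c_x(\xi):=1-\cos(x\cdot\xi)$. Tonelli's theorem gives
\[
 \|1-\Re\hmu\|^2=\iint k(x,y)\dd\mu(x)\dd\mu(y),
 \qquad k(x,y):=D_q\int c_xc_y\,|\xi|^{-d-q}\dd\xi .
\]
By \eqref{eq:scaling}, $D_q\int c_x|\xi|^{-d-q}\dd\xi=|x|^q/2$. Let
$0<|y|\le|x|$. From $c_x\le2$ we get $k(x,y)\le|y|^q$. On the other hand,
$c_xc_y=c_x+c_y-\frac12(c_{x+y}+c_{x-y})$, and two applications of the
concavity of $t\mapsto t^{q/2}$ give
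\begin{align*}
 2k(x,y)&=|x|^q+|y|^q-\tfrac12\big(|x+y|^q+|x-y|^q\big)
 \ge|x|^q+|y|^q-\big(|x|^2+|y|^2\big)^{q/2}\\
 &\ge|y|^q-\tfrac q2|x|^{q-2}|y|^2\ge\big(1-\tfrac q2\big)|y|^q .
\end{align*}
As $k$ is symmetric and $k(x,0)=0$, it follows that
$\frac{2-q}4M(\mu)\le\|1-\Re\hmu\|^2\le M(\mu)$.
\end{proof}

\begin{remark}[Heavy tails do occur]\label{rem:tails}
Suppose that $\mu(\{|x|>t\})=t^{-q/2}/\log t$ for large $t$. Then
$M(\mu)<\infty$, but $\int|x|^{q/2}\dd\mu=\infty$. Hence
Corollary~\ref{cor:moment} fails for $r=q/2$; for a related example see
\cite[Example A.5]{RSW}. Moreover, an argument confined to $\cP_q$ or
$\cP_{q/2}$ does not reach all the measures at which
Theorem~\ref{thm:main}(ii) requires a recovery sequence.
\end{remark}

\section{Conclusion}

Both estimates behind the consistency theorem come from the homogeneity
\eqref{eq:scaling}. Dilating a test function gives tightness and the moment
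bound. Doubling the frequency bounds $G_\mu$ in terms of $1-\Re\hmu$, because
the factor $1/2$ gained at each step outweighs the factor $2^{q/2}$ lost in the
norm. With this bound, a truncated sample provides a recovery sequence for
every measure of finite energy.

\begin{thebibliography}{TSGSW11}

\bibitem[Boa67]{B} R.~P. Boas,
Lipschitz behavior and integrability of characteristic functions,
\emph{Ann. Math. Statist.} 38 (1967), 32--36.

\bibitem[CFFM26]{CFFM} F.~Colasanto, M.~Focardi, M.~Fornasier and F.~Mattesini,
Sharp rates of MMD empirical estimation with power kernels,
arXiv:2605.18497 (2026).

\bibitem[FH16]{FH} M.~Fornasier and J.-C. H\"utter,
Consistency of probability measure quantization by means of power
repulsion-attraction potentials,
\emph{J. Fourier Anal. Appl.} 22 (2016), 694--749; arXiv:1310.1120.

\bibitem[FHS13]{FHS} M.~Fornasier, J.~Ha\v{s}kovec and G.~Steidl,
Consistency of variational continuous-domain quantization via kinetic theory,
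\emph{Appl. Anal.} 92 (2013), 1283--1298.

\bibitem[H\"ut13]{H} J.-C. H\"utter,
\emph{Minimizers and Gradient Flows of Attraction-Repulsion Functionals with
Power Kernels and Their Total Variation Regularization},
Master's thesis, Technische Universit\"at M\"unchen, 2013; arXiv:1310.1115.

\bibitem[Mar27]{Ma} A.~Marchaud,
Sur les d\'eriv\'ees et sur les diff\'erences des fonctions de variables
r\'eelles, \emph{J. Math. Pures Appl.} 6 (1927), 337--425.

\bibitem[MD24]{MD} T.~Modeste and C.~Dombry,
Characterization of translation invariant MMD on $\R^d$ and connections with
Wasserstein distances, \emph{J. Mach. Learn. Res.} 25 (2024), no.~237, 1--39.

\bibitem[Moh26]{Mo} M.~Mohammadi,
Toscani--Fourier distance on probability measures: Wasserstein control,
topological equivalence on model classes, and duality,
arXiv:2609.23163 (2026).

\bibitem[RSW26]{RSW} M.~Rosenzweig, D.~Slep\v{c}ev and L.~Wang,
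Wasserstein gradient flows of Maximum Mean Discrepancy with energy kernels,
arXiv:2608.01182 (2026).

\bibitem[SR13]{SR} G.~J. Sz\'ekely and M.~L. Rizzo,
Energy statistics: a class of statistics based on distances,
\emph{J. Statist. Plann. Inference} 143 (2013), 1249--1272.

\bibitem[SRB07]{SRB} G.~J. Sz\'ekely, M.~L. Rizzo and N.~K. Bakirov,
Measuring and testing dependence by correlation of distances,
\emph{Ann. Statist.} 35 (2007), 2769--2794.

\bibitem[TSGSW11]{TSGSW} T.~Teuber, G.~Steidl, P.~Gwosdek, C.~Schmaltz and
J.~Weickert, Dithering by differences of convex functions,
\emph{SIAM J. Imaging Sci.} 4 (2011), 79--108.

\end{thebibliography}

\end{document}
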